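\documentclass[fontsize=12pt,a4paper,headings=normal,leqno,parskip=half-,abstract=true]{scrartcl}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Periodic Solutions under Symmetric Monotone Delayed Feedback: Elementary Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be even in its first argument, and odd and strictly monotone in its second. López-Nieto showed that all periodic solutions of $\dot x(t)=f(x(t),x(t-1))$ come from the planar system of Kaplan and Yorke, and that their unstable dimensions can be read off from the period map of that system. We give short proofs of both results. The classification uses only calculus and needs no nondegeneracy of the period map. Its main step is to minimize a function of one variable that measures the asymmetry of the solution. The unstable dimension follows from Sturm's oscillation theorem and the argument principle.
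\end{abstract}

\section{Introduction}

The purpose of this note is to prove, by elementary means, the classification and stability theorems of \cite{LN20} for periodic solutions of delay equations with symmetric monotone feedback.

\subsection{Motivation}

Our object is the delay differential equation (DDE)
\begin{equation}\label{dde}
\dot x(t)=f(x(t),x(t-1)),
\end{equation}
where $f\in C^2(\R^2,\R)$ has the \emph{even-odd symmetry}
\begin{equation}\label{sym}
f(-u_1,u_2)=f(u_1,u_2)=-f(u_1,-u_2).
\end{equation}
We write $f\in\X^+$ if in addition $\partial_2f>0$ everywhere, $f\in\X^-$ if $\partial_2f<0$ everywhere, and $\X:=\X^+\cup\X^-$. For $f\in\X^\pm$, the number $f(u_1,u_2)$ has the sign of $\pm u_2$. In particular, it vanishes exactly when $u_2=0$. Periodic solutions are understood to be nonconstant, and their \emph{amplitude} is their maximum.

Although \eqref{dde} is an infinite-dimensional system, a single real function determines all its periodic solutions and their stability. The existing proofs of this fact rest on the Poincar\'e--Bendixson and Floquet theories of monotone feedback systems \cite{MPNu13,MPSe962,MPSe961}. We will need neither theory.

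\subsection{Dimension reduction}

Kaplan and Yorke \cite{KaYo74} had the idea of looking for solutions with
\begin{equation}\label{ky}
x(t-2)=-x(t).
\end{equation}
For such a solution, $u(t)=(x(t),x(t-1))$ satisfies the planar ODEs
\begin{equation}\label{ode}
\dot u_1=f(u_1,u_2),\qquad \dot u_2=-f(u_2,u_1).
\end{equation}
For $a>0$, let $u(t;a)$ be the solution of \eqref{ode} that starts at $(a,0)$.

\begin{lemma}[period map]\label{lem:period}
Let $f\in\X^\pm$. Then $u=u(\cdot\,;a)$ is periodic, and its minimal period $p_f(a)$ is a function of $a$ as smooth as $f$. Moreover, $u_1$ is even in $t$, $u_2$ is odd in $t$, and
\begin{equation}\label{shift}
u\bigl(t+\tfrac12p_f(a)\bigr)=-u(t),\qquad u_2(t)=u_1\bigl(t\pm\tfrac14p_f(a)\bigr).
\end{equation}
\end{lemma}

\subsection{Main results}

To treat both feedback signs at once, we call an integer $k\ge0$ \emph{admissible} if
\[
k=2n-1\ \text{ for } f\in\X^+,\qquad k=2n-2\ \text{ for } f\in\X^-,
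\]
with $n\in\{1,2,\dots\}$. Thus $2k+1$ equals $4n-1$ and $4n-3$, respectively.

\begin{theorem}[characterization of periodic solutions]\label{thm:class}
Let $f\in\X$. Every periodic solution $x$ of \eqref{dde} satisfies \eqref{ky}, and so has period $4$. If $\bar x$ is its amplitude, then its minimal period is $p_f(\bar x)$, and
\begin{equation}\label{res}
p_f(\bar x)=\frac{4}{2k+1}\quad\text{for an admissible }k.
\end{equation}
Conversely, if $u$ is a periodic solution of \eqref{ode} and $\bar x:=\max u_1$ satisfies \eqref{res}, then $u_1$ is a periodic solution of \eqref{dde}.
\end{theorem}

This is the classification theorem of \cite{LN20}, without its hypothesis that $p_f$ be constant on no interval.

The \emph{monodromy operator} $L$ of a solution $x$ with minimal period $p$ is the time-$p$ solution operator, on $C^0([-1,0])$, of
\begin{equation}\label{lin}
\dot y(t)=A(t)y(t)+B(t)y(t-1),
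\end{equation}
where $A(t):=\partial_1f(x(t),x(t-1))$ and $B(t):=\partial_2f(x(t),x(t-1))$. A power of $L$ is compact. The nonzero eigenvalues of $L$, the \emph{Floquet multipliers}, do not change under time shifts of $x$; see \cite{HaLu93}. Throughout, eigenvalues are counted with algebraic multiplicity and zeros of holomorphic functions with their order. Since $\dot x$ solves \eqref{lin}, one multiplier equals $1$. The orbit $\gamma$ of $x$ is \emph{hyperbolic} if exactly one multiplier lies on the unit circle. Its \emph{unstable dimension} $i(\gamma)$ is the number of multipliers of modulus greater than $1$.

\begin{theorem}[local stability of periodic solutions]\label{thm:stab}
Let $f\in\X$, and let $x$ be a periodic solution of \eqref{dde} with orbit $\gamma$, amplitude $\bar x$, and $k$ as in \eqref{res}. Then $\gamma$ is hyperbolic if and only if $p_f'(\bar x)\ne0$, and
\[
i(\gamma)=\begin{cases}k,&\text{if }p_f'(\bar x)\ge0,\\ k+1,&\text{if }p_f'(\bar x)<0.\end{cases}
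\]
\end{theorem}

\subsection{Connection to the literature}

The three statements above are due to López-Nieto; our contribution lies in the proofs. In \cite{LN20}, an asymmetric solution is excluded by rescaling it and a nearby Kaplan--Yorke solution to a common large delay, which contradicts the nesting theorem of Mallet-Paret and Sell \cite{MPSe962}. The common delay comes from an approximation argument that requires $p_f$ to be locally nonconstant. That hypothesis was removed in \cite[Section 2]{LN25}, by means of a global continuation theory for periodic orbits and a nesting theorem for different delays.

Here we work with one solution at one delay. The new step is Lemma \ref{lem:key}, which compares the solution with its mirror image in time. It replaces nesting, rescaling, approximation and continuation. The preparatory Lemmata \ref{lem:zeros} and \ref{lem:shape} are known from the theory in \cite{MPSe962,MPSe961}, but we prove them directly. Counting sign changes is the idea behind the discrete Lyapunov function of \cite{MPSe961}; we count over a period instead of a delay interval. The comparison of trajectories in a phase plane goes back to \cite{KaYo75,Nuss79}.

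The proof of Theorem \ref{thm:stab} in \cite{LN20} starts from the spectral theorem of Mallet-Paret and Nussbaum \cite{MPNu13} and continues with a Fredholm alternative and several comparisons of angles. We keep from it only the differentiation with respect to the amplitude, and count the zeros of a characteristic function instead. Such functions were used for Kaplan--Yorke solutions by Chow and Walther \cite{ChWa88}. Ivanov and Lani-Wayda \cite{IvLaWa06} studied a transformed variational equation for even-odd $f$. For $f=-g(u_2)$, Dolgii and Nidchenko \cite{DoNi05} had already expressed stability through the period function. The reduction to a planar linear Hamiltonian system in Section \ref{S4} belongs to this line of work, and Lemma \ref{lem:disc}~(i) is a classical argument for such systems. We add a linear homotopy that gives the exact unstable dimension in all cases at once.

Section \ref{S2} determines the shape of periodic solutions. Section \ref{S3} proves Lemma \ref{lem:period} and Theorem \ref{thm:class}, and Section \ref{S4} proves Theorem \ref{thm:stab}.

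\section{Zeros and oscillation}\label{S2}

We first show that periodic solutions of linear equations have simple zeros. From this we deduce that a periodic solution of \eqref{dde} rises once and falls once per period.

\begin{lemma}\label{lem:zeros}
Let $A,B$ be any real continuous $p$-periodic functions such that $B$ has no zeros. Let $y\not\equiv0$ be a real $p$-periodic solution of \eqref{lin}. Then all zeros of $y$ are simple, and they alternate strictly with the zeros of $y(\cdot-1)$.
\end{lemma}

\begin{proof}
We work on the circle $\R/p\mathbb Z$ and may assume that $y$ has a zero. A \emph{nodal interval} is a component $I=(t_0,t_1)$ of $\{y\ne0\}$, and its \emph{height} is $h(I):=\max_I|y|$. Variation of constants from either endpoint gives
\[
y(t)=\int_{t_j}^t e^{\int_s^tA}\,B(s)\,y(s-1)\,\mathrm ds,\qquad j=0,1.
\]
Evaluate both formulas where $|y|$ is largest on $I$. With $\kappa:=e^{p\max|A|}\max|B|$, we find that
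\begin{equation}\label{both}
y(\cdot-1)\text{ takes values of both signs on $I$ with modulus at least }\frac{h(I)}{\kappa|I|}.
\end{equation}

We claim that there are finitely many nodal intervals. The number $N(\varepsilon)$ of those with height at least $\varepsilon>0$ is finite by uniform continuity. Only finitely many nodal intervals have $\kappa|I|>1/2$. Hence, for all small $\varepsilon$, the bound in \eqref{both} is at least $2\varepsilon$ whenever $h(I)\ge\varepsilon$. Each such $I$ then contains the right endpoint of a nodal interval of $y(\cdot-1)$ of height at least $2\varepsilon$. Thus $N(\varepsilon)\le N(2\varepsilon)$ for all small $\varepsilon$, and the claim follows.

Let $N$ be the number of nodal intervals. The zero set of $y$ has $N$ components, and so does that of $y(\cdot-1)$. By \eqref{both}, each nodal interval of $y$ contains an entire component of the zero set of $y(\cdot-1)$. This accounts for all $N$ components, one in each nodal interval. Therefore $y(t)=0$ implies $\dot y(t)=B(t)y(t-1)\neq0$. So the components are points, and both assertions follow.
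\end{proof}

\begin{lemma}\label{lem:shape}
Let $x$ be a periodic solution of \eqref{dde} with $f\in\X$, and let $a:=\max|x|$. There is $q>0$ such that $x(t+q)=-x(t)$ for all $t$, and $x$ rises from $-a$ to $a$ on an interval of length $q$, with $\dot x>0$ in its interior. In particular, the minimal period is $2q$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the set of time shifts of $x$ and $-x$. All of them solve \eqref{dde} and have the same period. The difference of two of them solves an equation \eqref{lin} whose coefficients are averages of $\partial_1f$ and $\partial_2f$. By Lemma \ref{lem:zeros},
\begin{equation}\label{uniq}
\text{two members of $\mathcal F$ with equal value and slope at some time coincide.}
\end{equation}
Lemma \ref{lem:zeros} also applies to $\dot x$, and the zeros of $\dot x(\cdot+1)$ are those of $x$. So the critical points of $x$ are nondegenerate, and $x$ changes sign between any two consecutive ones.

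Choose $v,w\in\mathcal F$ with $v(0)=-a$ and $w(0)=a$. Then $v$ rises from $-a$ to its next critical value $c\in(0,a]$, and $w$ rises to $a$ from its previous critical value $d\in[-a,0)$. On these two arcs we can write $\dot v=\Phi(v)$ and $\dot w=\Psi(w)$ with continuous $\Phi,\Psi\ge0$. Since $\Phi(c)=\Psi(d)=0$, the function $\Phi-\Psi$ has a zero in $[d,c]$. By \eqref{uniq}, a time shift turns $w$ into $v$ and makes the arcs meet. Both arcs are maximal arcs of increase, so they coincide, and $c=a$.

Thus $v$ rises from $-a$ to $a$ on an interval $[0,q]$. At time $0$, both $v(\cdot+q)$ and $-v$ have value $a$ and slope $0$, so they coincide by \eqref{uniq}. It follows that $x$ is a time shift of $v$.
\end{proof}

\section{Proof of Theorem \ref{thm:class}}\label{S3}

We first treat the planar ODEs. Then we prove the main step, Lemma \ref{lem:key}: the zeros of a periodic solution lie halfway between its extrema.

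\begin{proof}[Proof of Lemma \ref{lem:period}]
Replacing $f$ by $-f$ reverses time, so let $f\in\X^-$. If $u(t)$ solves \eqref{ode}, then so do
\[
(u_1(-t),-u_2(-t)),\qquad (u_2(-t),u_1(-t)),\qquad (-u_2(t),u_1(t)).
\]
By uniqueness, the first symmetry gives the parities of the components of $u=u(\cdot\,;a)$.

The solution $u$ enters the open first quadrant, where $\dot u_1<0<\dot u_2$. It reaches the diagonal at a first time $T>0$, since otherwise it would converge monotonically to an equilibrium with $u_2>0$, and the only equilibrium is the origin. The crossing is transverse, so $T$ is as smooth in $a$ as $f$ is, by the implicit function theorem. The second symmetry gives $u(2T-t)=(u_2(t),u_1(t))$, so $u(2T)=(0,a)$. The third then gives $u(t+2T)=(-u_2(t),u_1(t))$. Hence $u$ traverses the four quadrants in turn, $p_f(a)=8T$, and \eqref{shift} holds.
\end{proof}

\begin{lemma}\label{lem:key}
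In Lemma \ref{lem:shape}, we have $(2k+1)q=2$ for an admissible $k$.
\end{lemma}

\begin{proof}
Shift time so that $x(0)=0$ and $x$ rises from $-a$ to $a$ on $[-\sigma,\tau]$, where $\sigma,\tau>0$ and $\sigma+\tau=q$. The zeros of $x$ are the multiples of $q$. From $\dot x(\tau)=0$ we get $x(\tau-1)=0$, that is,
\[
1=\tau+kq\quad\text{for an integer }k\ge0.
\]
With $g:=(-1)^{k+1}f$, the DDE becomes
\begin{equation}\label{red}
\dot x(t)=g(x(t),x(t+\sigma)),\qquad x(t+\sigma)=-x(t-\tau).
\end{equation}
Since $\dot x(0)>0$ and $x(\sigma)>0$, we have $g\in\X^+$. This says that $k$ is admissible. It remains to prove that $\sigma=\tau$.

Suppose not. The function $-x(-t)$ rises on $[-\tau,\sigma]$ and satisfies \eqref{red} with $\sigma$ and $\tau$ exchanged. So we may assume that $\delta:=\tau-\sigma>0$. For $t\in[0,\tau]$, let $s=s(t)$ be the unique point of $[-\sigma,0]$ with $x(s)=-x(t)$, and set
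\[
S(t):=t+s(t).
\]
This function is continuous, with $S(0)=0$ and $S(\tau)=\delta$. On $(0,\tau)$ it is differentiable and, as $g$ is even in its first argument,
\[
\dot x(s)\,S'(t)=\dot x(s)-\dot x(t)=g(x(t),x(s+\sigma))-g(x(t),x(t+\sigma)).
\]
Hence $S'(t)$ has the sign of $x(s+\sigma)-x(t+\sigma)$.

For $0<t\le\delta$ we have $0<s+\sigma<t+\sigma\le\tau$, so $S'(t)<0$. Since $S(\tau)>S(0)$, the minimum of $S$ is attained at some $t\in(\delta,\tau)$. There $S'(t)=0$, and so
\[
x(s+\sigma)=x(t+\sigma)=-x(t-\tau),\qquad s+\sigma\in(0,\tau),\qquad t-\tau\in(-\sigma,0).
\]
By the definition of $S$, this means that
\[
S(s+\sigma)=(s+\sigma)+(t-\tau)=S(t)-\delta,
\]
which contradicts minimality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
By Lemmata \ref{lem:shape} and \ref{lem:key}, the minimal period of $x$ is $2q=4/(2k+1)$ with $k$ admissible, and $x(t-2)=x(t-(2k+1)q)=-x(t)$. Hence $(x(t),x(t-1))$ solves \eqref{ode} and has the same minimal period. At a maximum of $x$ it equals $(\bar x,0)$, so this period is $p_f(\bar x)$.

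Conversely, a periodic solution $u$ of \eqref{ode} equals $(\bar x,0)$ at a maximum of $u_1$, so it is a time shift of $u(\cdot\,;\bar x)$. Now \eqref{shift} and \eqref{res} give $u_2(t)=u_1(t-1)$, and the first equation in \eqref{ode} is the DDE.
\end{proof}

\section{Proof of Theorem \ref{thm:stab}}\label{S4}

Lemma \ref{lem:char} expresses the multipliers through the trace $D(\lambda)$ of a $2\times2$ matrix, and Lemma \ref{lem:disc} gives three properties of $D$. The theorem then follows from the argument principle. We use two textbook results.

\begin{itemize}
\item[(WA)] \emph{Weinstein--Aronszajn formula} \cite[Chapter IV, \S6]{Kato}; see \cite{dW22} for its form in delay equations. Let $V$ be a bounded operator with spectrum $\{0\}$ on a complex Banach space $X$, and let $E:\mathbb C^m\to X$ and $F:X\to\mathbb C^m$ be bounded and linear. Then the nonzero eigenvalues of $V+EF$ are, with multiplicities, the reciprocals of the zeros of $\det(\Id-\lambda F(\Id-\lambda V)^{-1}E)$.

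\item[(St)] \emph{Sturm's oscillation theorem} \cite[Chapter 8]{CoLe55}. Let $b_1,b_2\in C^1([0,1],\R)$ satisfy $b_1b_2>0$. The eigenvalues $\zeta$ of
\begin{equation}\label{sl}
\frac{\mathrm d}{\mathrm dt}\Bigl(\frac{\dot\eta}{b_1}\Bigr)+\zeta b_2\eta=0
\end{equation}
with $\eta(0)=\eta(1)=0$ are real and positive. The number of those below $1$ equals the number of zeros in $(0,1)$ of a nonzero solution of \eqref{sl} with $\zeta=1$ and $\eta(0)=0$.
\end{itemize}

By Theorem \ref{thm:class}, we may assume that $(x(t),x(t-1))=u(t;\bar x)$. By \eqref{sym}, \eqref{ky} and Lemma \ref{lem:period}, the coefficients $A$ and $B$ have period $2$, $A$ is odd, and $B$ is even. So $\alpha(t):=\int_0^tA$ is even and has period $2$. The substitution $y=e^{\alpha}z$ turns \eqref{lin} into
\begin{equation}\label{z}
\dot z(t)=b(t)z(t-1),\qquad b(t):=B(t)e^{\alpha(t-1)-\alpha(t)}.
\end{equation}
Here $b$ is even, has period $2$, and has the sign of $\partial_2f$. Put $b_1(t):=b(t)$, $b_2(t):=b(t-1)$, and
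\[
J:=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad H(t):=\begin{pmatrix}0&b_1(t)\\-b_2(t)&0\end{pmatrix}.
\]
For $\lambda\in\mathbb C$, let $W(t,\lambda)$ be the fundamental matrix, with $W(0,\lambda)=\Id$, of
\begin{equation}\label{can}
\dot w=\lambda H(t)w.
\end{equation}
Then $\det W=1$. The function $D(\lambda):=\tr\bigl(JW(1,\lambda)\bigr)$ is entire, and real on the real axis.

\begin{lemma}\label{lem:char}
The function $\chi(\lambda):=1+\lambda^2-\lambda D(\lambda)$ has $2i(\gamma)$ zeros in the open unit disk. The orbit $\gamma$ is hyperbolic if and only if $\chi$ has exactly two zeros on the unit circle.
\end{lemma}

\begin{proof}
Identify initial functions with functions on $[0,1]$. By the method of steps, the time-$2$ operator of \eqref{z} is $K_2K_1$, where $K_j\varphi(t):=\varphi(1)+\int_0^tb_j\varphi$. Hence $(K_2K_1)^2$ is conjugate to the time-$4$ operator $L^{2k+1}$ of \eqref{lin}. On $C^0([0,1],\mathbb C^2)$, consider the compact operator
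\[
K(w_1,w_2):=(K_1w_2,-K_2w_1),\quad\text{that is,}\quad Kw(t)=Jw(1)+\int_0^tHw.
\]
Its square is $-\diag(K_1K_2,K_2K_1)$, and the two blocks have the same nonzero eigenvalues, with multiplicities. Taking powers does not change the number of eigenvalues outside the unit circle, or the number on it. So both numbers are twice as large for $K$ as for $L$.

Apply (WA) with $Vw(t):=\int_0^tHw$, $Fw:=Jw(1)$, and $E$ the inclusion of the constant functions. Then $(\Id-\lambda V)^{-1}E=W(\cdot,\lambda)$, and the determinant is $\det(\Id-\lambda JW(1,\lambda))=\chi(\lambda)$.
\end{proof}

\begin{lemma}\label{lem:disc}
The function $D$ has the following properties.
\begin{enumerate}
\item[(i)] If $D(\lambda)\in[-2,2]$, then $\lambda$ is real.
\item[(ii)] $D(1)=2$, and $D'(1)$ is a positive multiple of $p_f'(\bar x)$.
\item[(iii)] $D$ is odd and has exactly $2k+1$ zeros in the open unit disk.
\end{enumerate}
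\end{lemma}

\begin{proof}
(i) The matrix $JW(1,\lambda)$ has determinant $1$ and trace in $[-2,2]$, so it has an eigenvalue $\rho$ with $|\rho|=1$. Take a solution $w\ne0$ of \eqref{can} with $Jw(1)=\rho w(0)$. Then $\operatorname{Im}(w_1\overline{w_2})$ has the same value at $t=0$ and $t=1$. Its derivative is $(\operatorname{Im}\lambda)(b_1|w_2|^2+b_2|w_1|^2)$, and the second factor never vanishes. So $\operatorname{Im}\lambda=0$.

(ii) The linearization of \eqref{ode} along $u(\cdot\,;\bar x)$ is
\[
\dot v_1=A(t)v_1+B(t)v_2,\qquad \dot v_2=-B(t-1)v_1+A(t-1)v_2.
\]
Let $G(t):=\diag(e^{\alpha(t)},e^{\alpha(t-1)})$, and note that $JG(1)=G(0)J$. The substitution $v=Gw$ gives \eqref{can} with $\lambda=1$. So that equation has the solutions $\varphi:=G^{-1}\partial_tu$ and $\psi:=G^{-1}\partial_au$, taken at $a=\bar x$, with
\[
\psi(0)=(1,0),\qquad \varphi(0)=\bigl(0,-e^{-\alpha(1)}f(0,\bar x)\bigr).
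\]
Put $r(a):=(2k+1)p_f(a)/4$, so that $r(\bar x)=1$. By \eqref{shift}, we have $Ju(t+r(a);a)=u(t;a)$ for all $t$ and $a$. Differentiation in $t$ and in $a$ gives $J\varphi(1)=\varphi(0)$ and $J\psi(1)=\psi(0)-r'(\bar x)\varphi(0)$. In other words,
\[
JW(1,1)=\begin{pmatrix}1&0\\c&1\end{pmatrix},\qquad c:=r'(\bar x)\,e^{-\alpha(1)}f(0,\bar x).
\]
Thus $D(1)=2$. Write $W=W(t,1)$. By variation of constants, $\partial_\lambda W(1,1)=W(1,1)Z$, where $Z:=\int_0^1W^{-1}HW\,\mathrm dt$ has trace zero. Therefore
\[
D'(1)=\tr\bigl(JW(1,1)Z\bigr)=cZ_{12}=c\int_0^1\bigl(b_1W_{22}^2+b_2W_{12}^2\bigr)\,\mathrm dt.
\]
Both the integral and $f(0,\bar x)$ have the sign of $\partial_2f$, which proves (ii).

(iii) Since $b_1(1-t)=b_2(t)$, the map $w\mapsto(w_2(1-t),w_1(1-t))$ preserves solutions of \eqref{can}. Hence $W(1,\lambda)^{-1}=\Sigma\,W(1,\lambda)\,\Sigma$, where $\Sigma$ exchanges the two coordinates. The upper right entries give $-W_{12}(1,\lambda)=W_{21}(1,\lambda)$, and so
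\[
D(\lambda)=W_{21}(1,\lambda)-W_{12}(1,\lambda)=-2W_{12}(1,\lambda)=-2\lambda\,\eta(1,\lambda^2).
\]
Here $\eta(\cdot,\zeta)$ solves \eqref{sl} with $\eta(0)=0$ and $\dot\eta(0)=b_1(0)$. In particular, $D$ is odd. The zeros of $\eta(1,\cdot)$ are the eigenvalues in (St). They are simple, because at such a zero Lagrange's identity reads $\partial_\zeta\eta(1)\,\dot\eta(1)/b_1(1)=\int_0^1b_2\eta^2\neq0$.

Finally, $\eta(\cdot,1)$ is a multiple of $\varphi_1=e^{-\alpha}\dot x$. Its zeros are the multiples of $2/(2k+1)$, and $k$ of them lie in $(0,1)$. By (St), $\eta(1,\cdot)$ has exactly $k$ zeros in the open unit disk, and so $D$ has $2k+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
For $0\le s\le1$, consider the even entire functions
\[
\chi_s(\lambda):=s(1+\lambda^2)-\lambda D(\lambda),\qquad \chi_1=\chi.
\]
At a zero with $|\lambda|=1$ we have $D(\lambda)=2s\operatorname{Re}\lambda\in[-2,2]$. By Lemma \ref{lem:disc}, this forces $\lambda=\pm1$ and then $s=1$. So the zeros of $\chi$ on the unit circle are $\pm1$. As $\chi'(1)=-D'(1)$, they are simple if and only if $p_f'(\bar x)\neq0$. By Lemma \ref{lem:char}, this is the criterion for hyperbolicity.

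For $s<1$ there is no zero on the circle. By the argument principle, $\chi_s$ has as many zeros in the open disk as $\chi_0=-\lambda D$, namely $2k+2$. Now take $s$ slightly below $1$. By Rouch\'e's theorem, $2i(\gamma)$ of these zeros are near the zeros of $\chi$ in the open disk, and the others are near $\pm1$. If $\ell$ of them are near $1$, then
\[
i(\gamma)=k+1-\ell.
\]
The total number of zeros of $\chi_s$ near $1$, inside or outside the disk, is the order of $\chi$ at $1$. Since $\chi_s(1)=2(s-1)<0$, the intermediate value theorem locates all of them.

If $p_f'(\bar x)>0$, then the order is one and $\chi>0$ just to the left of $1$. So the zero of $\chi_s$ lies to the left of $1$, and $\ell=1$.

If $p_f'(\bar x)<0$, then the order is one and $\chi>0$ just to the right of $1$. So the zero lies to the right, and $\ell=0$.

If $p_f'(\bar x)=0$, then $D'(1)=0$. By the open mapping theorem, $D$ takes values slightly below $2$ at points arbitrarily close to $1$. These points are real by Lemma \ref{lem:disc}~(i), so $D''(1)\le0$. Hence $\chi''(1)=2-D''(1)>0$. The order is two, and $\chi>0$ on both sides of $1$. So $\chi_s$ has one zero on each side, and $\ell=1$.
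\end{proof}

\end{document}
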